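\documentclass[twocolumn,amsmath,amssymb,prl]{revtex4}
\usepackage{bm}

\begin{document}

\title{Optimal time domain Einstein-Podolsky-Rosen correlation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine theoretically how strong the Einstein-Podolsky-Rosen (EPR)
correlation of continuous-wave beams can be within a time window $T$. For
parametric oscillators of total coupling rate $R$ in an arbitrary passive
linear network, the smallest EPR variance at large $RT$ is
$(RT)^{1/4}\exp(-2\sqrt{RT})$ up to constant factors. It is reached with two
oscillators, each coupled to a chain of empty cavities. At the same pump, bare
oscillators give $1/RT$ with a square temporal filter and $\pi^2/(RT)^2$ with
the best filter, and even an ideal flat-top spectrum has a smaller exponent. We
also obtain in closed form the smallest variance at a given photon flux and rms
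filter duration, for Gaussian and non-Gaussian beams alike.
\end{abstract}

\pacs{03.67.Mn, 03.65.Ud, 42.50.Dv}

\maketitle

Entanglement between the quadratures of two light beams is the optical form of
the correlation discussed by Einstein, Podolsky, and Rosen
(EPR)~\cite{EPR35,Ou92}. It is certified by the variance of a pair of joint
quadratures~\cite{Duan00}, and the same variance sets the noise of continuous
variable (CV) quantum teleportation~\cite{vanLoock00}. Non-Gaussian states
heralded by a photon count occupy short wave packets and arrive at random
times. Their teleportation calls for continuous-wave (CW) beams that are
strongly correlated within a finite time window.

Takei \emph{et al.}~\cite{Takei06} observed such a correlation with two
subthreshold optical parametric oscillators (OPOs), a half beam splitter, and a
square temporal filter of duration $T=0.2\,\mu$s. The variance was 0.45 of the
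vacuum level, and it was pointed out that a shorter window degrades the
correlation and that other filters may be preferable. Waveguide amplifiers have
since delivered 4.5~dB in 40-ps wave packets~\cite{Kawasaki25} and have been
used for teleportation on a picosecond scale~\cite{Suzuki26}.

On the theoretical side, temporal filtering of a given field is well
studied~\cite{Zippilli15,Yoon26}, and an entanglement rate has been defined for
long windows~\cite{Deng16}. The source has been improved by coherent
feedback~\cite{Shi15,Brif17}, by cascading~\cite{Wang26}, and by matching
networks that flatten its spectrum~\cite{Naaman22}. These designs aim at the
noise at one frequency or over a band, and the corresponding gain-bandwidth
limits go back to Bode and Fano~\cite{Fano50}. To our knowledge, the best
correlation within a finite window, when both the source and the filter may be
chosen, has not been found.

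In this Letter we solve this problem up to a constant factor. We show that the
variance can fall as a stretched exponential in $T$ with the same two pumped
crystals for which the square filter gives $1/T$. The optimal squeezing
spectrum is close to a semicircle on a decibel scale, and it outperforms every
flat-top spectrum. We prove that no linear network with the same total pump
coupling does better. We then take the photon flux as the resource and find the
exact optimum over all stationary beams. The work is analytical and reports no
new measurement.

\vspace{2ex}

We use $[\hat x(t),\hat p(t')]=(i/2)\delta(t-t')$. A temporal mode is a real
function $f$ with $\int f^2dt=1$ that vanishes outside $[0,T]$, and it is
applied to both beams A and B. With $\hat x^f=\int f\hat x\,dt$ and
$F(\Omega)=\int fe^{i\Omega t}dt$, the EPR variance is
\begin{eqnarray}
V&=&\langle[\Delta(\hat x^f_{\rm A}-\hat x^f_{\rm B})]^2\rangle
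+\langle[\Delta(\hat p^f_{\rm A}+\hat p^f_{\rm B})]^2\rangle\nonumber\\
&=&\int S(\Omega)|F(\Omega)|^2\frac{d\Omega}{2\pi}.
\label{V}
\end{eqnarray}
The even function $S$ is the sum of the two noise spectra. The vacuum has
$S=V=1$, and $V<1$ implies entanglement~\cite{Duan00}. When two identical
squeezed vacua are combined in quadrature at a half beam splitter, $S$ is their
squeezing spectrum.

The sources we consider contain finitely many modes $\hat a_j$ driven by
classical undepleted pumps, each of which adds $-\epsilon_j\hat a_j^\dagger$ to
$d\hat a_j/dt$. The rate $\epsilon_j>0$ is proportional to the pump amplitude.
The rest is an arbitrary passive linear network with vacuum inputs, which may
include cavities, delay lines, feedback loops and loss. We assume that,
starting from the vacuum, the outputs approach a stationary state with bounded
spectra. We define
\begin{equation}
R=\sum_j\epsilon_j,\qquad \beta=\sqrt{RT},
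\end{equation}
so that two equal OPOs have $R=2\epsilon$.

Let $V_{\min}$ be the infimum of $V$ over all such sources and all filters at
given $R$ and $T$. Our main result is that
\begin{equation}
V_{\min}\ge e^{-2\beta}
\label{simple}
\end{equation}
for every $\beta$, and that for $b=\beta-\frac12\ge2$
\begin{equation}
c_0\sqrt\beta\,e^{-2\beta}\le V_{\min}\le\frac{5\sqrt b}{\sinh^2b},
\label{main}
\end{equation}
where $c_0>0$ is a universal constant. The two sides of Eq.~(\ref{main}) have
a bounded ratio. The best noise reduction is thus
$8.686\ldots\times\sqrt{RT}-2.5\log_{10}RT+O(1)$ decibels.

\vspace{2ex}

The setup that attains the upper bound is that of Ref.~\cite{Takei06} with each
OPO replaced by a chain of $N$ resonators. Only the first resonator holds a
crystal, and only the last is coupled to the outside:
\begin{eqnarray}
\frac{d\hat a_j}{dt}&=&g_{j-1}\hat a_{j-1}-g_j\hat a_{j+1}
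-\delta_{j1}\epsilon\,\hat a_1^\dagger\nonumber\\
&&-\,\delta_{jN}\bigl(\gamma\hat a_N-\sqrt{2\gamma}\,\hat a_{\rm in}\bigr).
\label{chain}
\end{eqnarray}
Here $g_0=g_N=0$ and $\hat a_{\rm out}=\sqrt{2\gamma}\,\hat a_N-\hat a_{\rm in}$.
The $x$ and $p$ quadratures have the characteristic polynomials
$D_\pm(s)=A_N\pm\epsilon A_{N-1}$, respectively, where
\begin{equation}
A_0=1,\quad A_1=s+\gamma,\quad A_{k+1}=sA_k+g_{N-k}^2A_{k-1}.
\label{rec}
\end{equation}
The chain is below threshold if both $D_\pm$ are Hurwitz, i.e., have all their
zeros in ${\rm Re}\,s<0$.

Put $\Gamma=\gamma\prod_{j=1}^{N-1}g_j^2$. At $s=i\Omega$ the response of $x_1$
obeys $|x_1/x_{\rm in}|^2=2\Gamma/|D_+|^2$, and Eq.~(\ref{chain}) gives the
balance $|x_{\rm in}|^2-|x_{\rm out}|^2=2\epsilon|x_1|^2$. Equation~(\ref{rec})
gives ${\rm Re}(A_NA_{N-1}^*)=\Gamma$. Hence
\begin{equation}
S=1-\frac{4\epsilon\Gamma}{|D_+|^2}=\left|\frac{D_-}{D_+}\right|^2.
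\label{Schain}
\end{equation}

The spectra that can be made in this way are governed by their area,
\begin{equation}
{\cal A}[S]=\int\ln_+\frac1{S(\Omega)}\,\frac{d\Omega}{2\pi},
\end{equation}
with $\ln_+=\max(\ln,0)$. For symmetric two-mode squeezed beams this is the
entanglement rate of Ref.~\cite{Deng16}. Let $Q(\Omega)>0$ be an even
polynomial of degree $2N$ such that $S=Q/(1+Q)$ has area $2\epsilon$. We claim
that some chain below threshold has this spectrum. The construction is the
classical ladder synthesis~\cite{Fano50,Naaman22}, which we spell out to make
stability explicit.

Choose real monic Hurwitz polynomials with $|D_-(i\Omega)|^2\propto Q$ and
$|D_+(i\Omega)|^2\propto1+Q$. Integrating $\ln|D_+/D_-|^2$ factor by factor
shows that their $s^{N-1}$ coefficients differ by ${\cal A}=2\epsilon$. Thus
$A_N=(D_++D_-)/2$ and $A_{N-1}=(D_+-D_-)/2\epsilon$ are monic. The maximum
principle gives $|D_-/D_+|<1$ for ${\rm Re}\,s\ge0$, so $A_{N-1}$ is Hurwitz.
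Moreover ${\rm Re}(A_NA_{N-1}^*)$ is a positive constant on the imaginary axis.

Suppose that $A_k$ and $A_{k-1}$ have these three properties, with $k\ge2$, and
divide: $A_k=(s+\nu)A_{k-1}+B$ with $\deg B\le k-2$. On the axis
${\rm Re}(A_k/A_{k-1})$ tends to zero at infinity, so $\nu=0$. Then
$Y=B/A_{k-1}$ has positive real part on the axis, and
\begin{equation}
Y(s)=\frac1\pi\int\frac{{\rm Re}\,Y(i\Omega)}{s-i\Omega}\,d\Omega
\qquad({\rm Re}\,s>0).
\end{equation}
Therefore $Y$ has no zero in ${\rm Re}\,s\ge0$, and $sY$ tends to a positive
number $g^2$. So $B=g^2A_{k-2}$, and the pair $A_{k-1},A_{k-2}$ has the same
three properties. The descent ends at $A_1=s+\gamma$ with $\gamma>0$. This is
Eq.~(\ref{rec}), and the claim follows.

Now let $S_*$ be any continuous even spectrum of area $2\epsilon$, with
$0<S_*\le1$ and $S_*=1$ for $|\Omega|\ge W$. For $\delta>0$, approximate
$[S_*/(1+\delta-S_*)]^{1/2}$ uniformly on $[-W,W]$ by an even polynomial $P$,
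and take $Q=P^2+(\Omega/W)^{2m}$. Let $m\to\infty$, then improve $P$, and then
let $\delta\to0$. The spectra converge to $S_*$ almost everywhere. Their areas
converge too, because $\ln(1+1/Q)$ is bounded for $|\Omega|\le W$ and is at most
$W^2/\Omega^2$ elsewhere. A dilation of $\Omega$ by a factor tending to one
makes the area exactly $2\epsilon$. For any filter, chains therefore come
arbitrarily close to the variance of $S_*$. Their spectra stay above
$\min(\min S_*,\frac12)-o(1)$.

\vspace{2ex}

Before turning to the time domain, we check that every source in our class
obeys
\begin{equation}
{\cal A}[S]\le R.
\label{area}
\end{equation}
For one matched resonance this is the Bode-Fano limit~\cite{Fano50}. The
argument for a general network rests on the familiar fact that a quadratic
Hamiltonian generates squeezing at a bounded rate~\cite{Kraus03}.

Label each quadrature by a real vector, so that vacuum covariances, in units of
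the vacuum variance, are inner products. Passive evolution is orthogonal. Each
pump adds to the generator a symmetric operator of rank two with eigenvalues
$\pm\epsilon_j$. Call their sum $\Sigma$. If a finite set of vectors is evolved
in the Heisenberg picture, the logarithm of its Gram determinant changes at the
rate $2\,{\rm Tr}(\Pi\Sigma)\ge-2R$, where $\Pi$ projects on the span of the
set. At time $t$, the covariance matrix of any orthonormal set of quadratures
therefore has determinant at least $e^{-2Rt}$.

Take orthonormal real modes $f_i$ in a window of length $L$. Apply this bound
to $(\hat x^{f_i}_{\rm A}-\hat x^{f_i}_{\rm B})/\sqrt2$ and
$(\hat p^{f_i}_{\rm A}+\hat p^{f_i}_{\rm B})/\sqrt2$ in many consecutive
windows. The determinant of a positive matrix is at most the product of the
determinants of its diagonal blocks. Letting the number of windows grow, we
find $\det C^x\det C^p\ge e^{-2RL}$ for the two stationary blocks of one window.
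Since $\ln\det$ is concave, the matrix $M=(C^x+C^p)/2$, with elements
$\int SF_iF_j^*d\Omega/2\pi$, satisfies
\begin{equation}
\det M\ge e^{-RL}.
\label{det}
\end{equation}

For consecutive square bins of width $h$, $M$ is the Toeplitz matrix with symbol
\begin{equation}
w(\theta)=\sum_{l\in\mathbb Z}S\Bigl(\frac{\theta+2\pi l}{h}\Bigr)
\frac{\sin^2(\theta/2)}{(\theta/2+\pi l)^2},\quad|\theta|\le\pi.
\label{w}
\end{equation}
The weights in this sum add up to one. Apply Eq.~(\ref{det}) to those
eigenvectors of $M$ whose eigenvalues are below one. By Szeg\H o's limit
theorem, the eigenvalues of a large Toeplitz matrix are distributed like the
values of its symbol~\cite{Simon05}. Hence
\begin{equation}
\int\ln_+\frac1{w(\theta)}\,\frac{d\theta}{2\pi}\le Rh.
\label{warea}
\end{equation}
As $h\to0$ we have $w(\Omega h)\to S(\Omega)$, and Fatou's lemma gives
Eq.~(\ref{area}). Conversely, Eq.~(\ref{area}) implies Eq.~(\ref{warea}) for
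every $h$, because $\ln_+(1/S)$ is convex in $S$. The lower bounds proved below
thus hold for any stationary beams with bounded spectrum and ${\cal A}\le R$,
including those from waveguide amplifiers.

\vspace{2ex}

First we construct a source and a filter that give the upper bound in
Eq.~(\ref{main}). We use the Kaiser window~\cite{Kaiser80} of duration $T_0$,
namely $f\propto I_0(b\sqrt{1-\tau^2})$ with $\tau=2t/T_0-1\in[-1,1]$ and $I_0$
the modified Bessel function. Its transform has $|F|\propto|G|$, where
\begin{equation}
G(\xi)=\frac{\sinh y}{y},\quad y=\sqrt{b^2-\xi^2},\quad\xi=\frac{\Omega T_0}2.
\end{equation}
For the source we choose
\begin{equation}
S_*=\min\{1,(bG)^{-2}\}.
\label{Sstar}
\end{equation}
This spectrum equals one for $\xi^2\ge2b^2$, and its minimum is $1/\sinh^2b$.
To leading order $\ln(1/S_*)$ is the semicircle $2\sqrt{b^2-\xi^2}$.

From $|G|\le e^{{\rm Re}\,y}/|y|$ we obtain
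\begin{eqnarray}
T_0\,{\cal A}[S_*]&=&\frac2\pi\int\ln_+(b|G|)\,d\xi\nonumber\\
&\le&b^2+\frac b\pi\int\ln_+\frac{1}{|1-v^2|}\,dv<b^2+b,
\end{eqnarray}
the last integral being $4\sqrt2-4\ln(1+\sqrt2)<\pi$. We fix $T_0$ so that
${\cal A}[S_*]=R$. Since $RT=(b+\frac12)^2$, we have $T_0<T$, and the filter
fits in the window.

The variance is $V=\int S_*G^2d\xi/\int G^2d\xi$. In the numerator,
$S_*G^2\le1/b^2$ everywhere and $S_*G^2\le2/\xi^2$ for $\xi^2>2b^2$, so the
integral is at most $4\sqrt2/b$. In the denominator we use
$d\ln G/dy\le1$ and $b-y\le\xi^2/b$ for $|\xi|\le b$. They give
$G\ge G(0)e^{-\xi^2/b}$ there, and so
\begin{equation}
\int G^2d\xi\ge\frac{\sinh^2b}{b^{3/2}}\int_{-1}^1e^{-2v^2}dv
>1.19\,\frac{\sinh^2b}{b^{3/2}}.
\end{equation}
Thus $V<4.8\sqrt b/\sinh^2b$. Two finite chains approximating $S_*$ then
achieve the upper bound in Eq.~(\ref{main}).

We then prove the lower bounds. Since $S$ is bounded, it suffices to treat
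filters that are constant on $n$ bins of width $h=T/n$, in the limit
$n\to\infty$ at fixed $\beta$. Let $C$ be the polynomial of degree below $n$ in
$z=e^{i\theta}$ whose coefficients are the normalized bin amplitudes, and put
$u=\min(w,1)$. Then
\begin{equation}
\int|C|^2\frac{d\theta}{2\pi}=1,\qquad V\ge\int|C|^2u\,\frac{d\theta}{2\pi}.
\label{VC}
\end{equation}
By Eq.~(\ref{warea}) the mean of $-\ln u$ is at most $\beta^2/n$. The mean
$u_0$ of $u$ therefore lies in $[e^{-\beta^2/n},1]$.

We need three facts about the orthonormal polynomials $\varphi_j(z)$ of the
weight $u/u_0$~\cite{Simon05}. They obey Szeg\H o's recursion, with
$\varphi_0=1$,
\begin{equation}
\varphi_{j+1}=\frac{z\varphi_j-\alpha_j\tilde\varphi_j}{\sqrt{1-\alpha_j^2}},
\qquad\tilde\varphi_j(z)=z^j\varphi_j(1/z),
\label{szego}
\end{equation}
where the $\alpha_j\in(-1,1)$ are real because $u$ is even. The product
$\prod_j(1-\alpha_j^2)$ equals the geometric mean of $u/u_0$. Finally,
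$|\varphi_n|^{-2}$ has the same Fourier coefficients as $u/u_0$ up to order $n$.
The second fact gives
\begin{equation}
\sum_j\alpha_j^2\le\beta^2/n.
\label{alpha}
\end{equation}

On the unit circle $|\tilde\varphi_j|=|\varphi_j|$, and we introduce the
Pr\"ufer phase $e^{i\delta_j}=z\varphi_j/\tilde\varphi_j$. Equation~(\ref{szego})
becomes
\begin{eqnarray}
\ln|\varphi_{j+1}/\varphi_j|&=&-\alpha_j\cos\delta_j+O(\alpha_j^2),
\label{amp}\\
\delta_{j+1}-\delta_j&=&\theta+2\alpha_j\sin\delta_j+O(\alpha_j^2).
\label{phase}
\end{eqnarray}
By Eq.~(\ref{alpha}) the error terms sum to $o(1)$, uniformly in $\theta$. For
$1\le m\le n$ put $\Lambda=m^{-1}\sum_{j<m}\sin^2\delta_j$. The Cauchy-Schwarz
inequality applied to Eq.~(\ref{amp}) yields
\begin{equation}
\ln|\varphi_m|^2\le2\beta\sqrt{m/n}\,\sqrt{1-\Lambda}+o(1).
\label{growth}
\end{equation}
The third fact and Eq.~(\ref{VC}) now give
$V\ge u_0/\max|\varphi_n|^2\ge e^{-2\beta-o(1)}$, which is Eq.~(\ref{simple}).
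Bounding a Toeplitz inverse through the $\alpha_j$ is an idea of
Cybenko~\cite{Cybenko80}.

To gain the factor $\sqrt\beta$, we show that the full growth in
Eq.~(\ref{growth}) is possible only in narrow bands of $\theta$. Let
$\beta\ge1$. By Eq.~(\ref{phase}), the increment of $\sin(2\delta_j-\theta)$
from $j$ to $j+1$ differs from $2\sin\theta\cos2\delta_j$ by at most
$4|\alpha_j\sin\delta_j|+O(\alpha_j^2)$. Summing over $j<m$, we obtain for
large $n$
\begin{equation}
2m|\sin\theta|\,|1-2\Lambda|\le3+4\beta\sqrt\Lambda.
\end{equation}
Put $\kappa=n|\sin\theta|$ and suppose $m\ge n/4$. Then either $\Lambda>1/4$ or
$\kappa\le12+16\beta\sqrt\Lambda$. In both cases
\begin{equation}
\beta\Lambda\ge\min\{\beta/4,\ \kappa^2/(512\beta)\}-1,
\end{equation}
while Eq.~(\ref{growth}) gives
$\ln|\varphi_m|^2\le2\beta\sqrt{m/n}-\beta\Lambda/2+o(1)$. For $m<n/4$ we simply
use $\ln|\varphi_m|^2\le\beta+o(1)$. Since
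$\sum_{m<n}e^{2\beta\sqrt{m/n}}\le ne^{2\beta}/\beta$, the kernel
$K=\sum_{m<n}|\varphi_m|^2$ satisfies
\begin{equation}
K(\theta)\lesssim\frac n\beta\,e^{2\beta}
\left[e^{-\beta/8}+e^{-\kappa^2/(1024\beta)}\right],
\label{K}
\end{equation}
where $\lesssim$ hides a universal constant.

Expanding $C$ in the $\varphi_m$ shows that $|C|^2\le KV/u_0$. The set
${\cal E}$ on which $u<1/2$ occupies a fraction at most $\beta^2/(n\ln2)$ of the
circle. Outside ${\cal E}$ the integral of $|C|^2$ is at most $2V$. The second
term in the bracket of Eq.~(\ref{K}) has integral $\lesssim\sqrt\beta/n$ over
the circle. Altogether,
\begin{eqnarray}
1&\le&2V+\frac V{u_0}\int_{\cal E}K\,\frac{d\theta}{2\pi}\nonumber\\
&\lesssim&V\left[1+e^{2\beta}\bigl(\beta e^{-\beta/8}+\beta^{-1/2}\bigr)\right]
\lesssim\frac{Ve^{2\beta}}{\sqrt\beta}.
\end{eqnarray}
This completes the proof of Eq.~(\ref{main}).

\vspace{2ex}

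Next we compare this optimum with existing schemes at the same $R=2\epsilon$,
neglecting loss. A bare OPO is the case $N=1$, with
$S=(\Omega^2+\gamma_-^2)/(\Omega^2+\gamma_+^2)$ and
$\gamma_\pm=\gamma\pm\epsilon$. For the square filter of Ref.~\cite{Takei06},
\begin{equation}
V=r^2+(1-r^2)\frac{1-e^{-\gamma_+T}}{\gamma_+T},\qquad
r=\frac{\gamma_-}{\gamma_+},
\label{square}
\end{equation}
whose minimum over $\gamma$ is asymptotically $1/RT$. The best filter is the
leading eigenfunction $\cos k(t-T/2)$ of the exponential kernel. It has
$k\tan(kT/2)=\gamma_+$, $k<\pi/T$, and $V=(k^2+\gamma_-^2)/(k^2+\gamma_+^2)$.
Let $k_0\le k$ be the root for $\gamma_+=R$. Minimizing over $\gamma_-$ gives
\begin{equation}
V\ge\frac{\sqrt{R^2+4k_0^2}-R}{\sqrt{R^2+4k_0^2}+R}\simeq\frac{\pi^2}{(RT)^2},
\label{bare}
\end{equation}
and this asymptote is reached near threshold.

An ideal flat-top spectrum at the Bode-Fano limit has $S=e^{-\pi R/W}$ for
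$|\Omega|<W$ and $S=1$ elsewhere. The smallest fraction of $|F|^2$ that can lie
outside the band is $e^{-(1+o(1))WT}$ for large $WT$~\cite{Fuchs64}. The
variance lies between the larger of these two numbers and their sum. The best
choice of $W$ therefore gives $\ln(1/V)\simeq\sqrt\pi\,\beta$, against $2\beta$
in Eq.~(\ref{main}). For the same strong correlation the flat top needs
$(4/\pi)^2\approx1.6$ times the pump power.

A single empty cavity per OPO already helps. Take $N=2$,
$g_1^2=\epsilon^2+\Omega_0^2$ with $\Omega_0^2=4\pi^2/(3T^2)$, and let $\gamma$
approach $\epsilon$ from above. Equation~(\ref{Schain}) tends to $Q/(1+Q)$ with
$Q=(\Omega^2-\Omega_0^2)^2/(R^4/4+R^2\Omega_0^2)$. For
$f\propto\sin^2(\pi t/T)$ the mean of $(\Omega^2-\Omega_0^2)^2$ with weight
$|F|^2$ is $32\pi^4/(9T^4)$. Concavity of $Q/(1+Q)$ then gives, in this limit,
\begin{equation}
V\le\frac q{1+q},\qquad q=\frac{128\pi^4}{9(RT)^4+48\pi^2(RT)^2}.
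\label{two}
\end{equation}
As an example take $RT=20$, i.e., $T=0.2\,\mu$s and
$\epsilon/2\pi\approx8$~MHz. Equation~(\ref{square}) allows at most 13.1~dB of
noise reduction and Eq.~(\ref{bare}) at most 17.1~dB, whereas Eq.~(\ref{two})
gives about 21.2~dB.

The lower bounds already include loss. In the construction, a detection
efficiency $\eta$ replaces $V$ by $1-\eta+\eta V$. If the crystal resonator has
an amplitude loss rate $\ell$, we design the chain for
$\epsilon'=\epsilon+\ell$ and call its lossless spectrum $S_0$. The $x$
quadrature keeps its drift and gains one vacuum input, so that
$S=(\ell+\epsilon S_0)/\epsilon'$. The $p$ quadrature has the polynomial
$(\epsilon D_-+\ell D_+)/\epsilon'$, which is Hurwitz by Rouch\'e's theorem if
$\min S_0>(\ell/\epsilon)^2$. Hence
\begin{equation}
V\le\frac\ell{\epsilon+\ell}+\frac{5\sqrt b}{\sinh^2b}
\end{equation}
is attainable whenever $2\le b\le\sqrt{2\epsilon'T}-\frac12$ and
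$\sinh b<\epsilon/\ell$. The first term is the best zero-frequency level of the
bare lossy OPO. For small $\ell$ it is reached with $\epsilon T$ of order
$\ln^2(\epsilon/\ell)$, instead of more than $\sqrt{\epsilon/\ell}$ for the bare
OPO. We have not bounded the number of cavities needed for Eq.~(\ref{main}).
The construction neglects phase noise and loss in the empty cavities, and its
stability is proved at the design value of the pump only.

\vspace{2ex}

Finally we drop all assumptions on the mechanism of the source and fix instead
the mean photon flux $\Phi$ per beam. The filter may now have any support, and
its duration is the standard deviation $\sigma$ of $t$ with weight $f^2$. The
minimum of $V$ over all such filters and all stationary beams with noise
spectra, Gaussian or not, is exactly
\begin{equation}
\max_{0<\psi<\pi}\left[\cos^2\frac\psi2
-\frac{(4\pi\Phi\sigma)^2\cos^6(\psi/2)}{(\sin\psi-\psi\cos\psi)^2}\right].
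\label{flux}
\end{equation}
For large $\Phi\sigma$ this is asymptotically $1/(6\sqrt3\,\Phi\sigma)$. A bare
OPO has $\Phi=\gamma_+(1+r)(1-r)^2/(8r)$. By Eq.~(\ref{square}), a small $V$
with the square filter requires $r\le\sqrt V$ and $\gamma_+T\gtrsim1/V$, so that
scheme is limited to $V\gtrsim(\Phi T)^{-2/3}$.

The proof combines the spectral uncertainty relation, used similarly for phase
tracking in Ref.~\cite{Berry13}, with the method of Sz.-Nagy~\cite{Nagy41}. The
asymptote corresponds to the sharp Nash inequality~\cite{Carlen93}. From here
on, integrals without a differential carry the measure $d\Omega/2\pi$. Let
$\tilde S$ be the summed spectrum of $\hat x_{\rm A}+\hat x_{\rm B}$ and
$\hat p_{\rm A}-\hat p_{\rm B}$. The uncertainty relations for the sum and
difference fields give $S\tilde S\ge1$. A mean field only adds photons, so
\begin{equation}
4\Phi\ge\int(S+\tilde S-2)\ge\int(S+1/S-2).
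\end{equation}

Fix $\psi$ and put $E=\cos^2(\psi/2)$. Define $v=\sqrt\mu\,|F|$ and
$c=\sqrt{1+v^2}$, with $\mu>0$ chosen so that the maximum of $c$ is
$c_m=2/E-1$. Then $\int v^2=\mu$, $\int v'^2\le\mu\sigma^2$, and
\begin{equation}
\mu V+4\Phi\ge\int(c^2S+1/S-2)\ge2\int(c-1).
\end{equation}
The nonnegative function $U=(c-1)(c_m-c)=2(c-1)/E-v^2$ therefore obeys
$E\int U\le4\Phi-(E-V)\mu$. Since $v$ rises from zero to its maximum $v_m$ and
returns, the Cauchy-Schwarz inequality gives $\int v'^2\int U\ge(J/2\pi)^2$,
where
\begin{equation}
J=2\int_0^{v_m}\sqrt U\,dv=\frac{\sin\psi-\psi\cos\psi}{E^2}.
\end{equation}
Here we substituted $c+1=(2/E)\cos^2\chi$ with $0\le\chi\le\psi/2$. If $V<E$,
it follows that
\begin{equation}
\frac{EJ^2}{4\pi^2}\le\sigma^2\mu\,[4\Phi-(E-V)\mu]
\le\frac{4\sigma^2\Phi^2}{E-V}.
\label{last}
\end{equation}
So $V$ is at least the bracket in Eq.~(\ref{flux}). For $V\ge E$ this is
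trivial.

For equality, take $v$ even with $v(0)=v_m$ and $v'=-\sqrt U$ for $\Omega>0$.
Let $F=v/\sqrt\mu$, and use pure two-mode squeezed beams with $S=1/c$. Every
step is then tight except possibly the last one in Eq.~(\ref{last}), which
requires $E\int U=2\Phi$. On each half line $|d\Omega|=2c\,|d\chi|/(c-1)$, and
we find $\int U=J/2\pi$ and $4\Phi=EJ/\pi$, as required. Also
$\sigma^2=J/(2\pi\mu)$ with $\mu=(2/\pi)\int_0^{\psi/2}c(c+1)\,d\chi$. Thus
$\Phi\sigma$ is continuous in $\psi$ and tends to $0$ and $\infty$ as $\psi$
tends to $0$ and $\pi$. A dilation of $\Omega$ adjusts $\sigma$, so
Eq.~(\ref{flux}) is attained for all $\Phi$ and $\sigma$.

In summary we have determined the best EPR correlation of CW beams in a finite
time window. At a given pump coupling the variance is of order
$(RT)^{1/4}e^{-2\sqrt{RT}}$. Two OPOs with chains of empty cavities reach this
order, and no linear network improves on it. At a given photon flux the optimum
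is Eq.~(\ref{flux}), which non-Gaussian sources cannot surpass. Since a
unit-gain teleporter adds $V$ noise photons to the mode $f$, these results also
fix how well it can transfer short wave packets that arrive at random times.

\begin{thebibliography}{99}
\bibitem{EPR35} A. Einstein, B. Podolsky, and N. Rosen, Phys. Rev. \textbf{47},
777 (1935).
\bibitem{Ou92} Z. Y. Ou, S. F. Pereira, H. J. Kimble, and K. C. Peng, Phys. Rev.
Lett. \textbf{68}, 3663 (1992).
\bibitem{Duan00} L.-M. Duan, G. Giedke, J. I. Cirac, and P. Zoller, Phys. Rev.
Lett. \textbf{84}, 2722 (2000); R. Simon, \emph{ibid.} \textbf{84}, 2726 (2000).
\bibitem{vanLoock00} P. van Loock, S. L. Braunstein, and H. J. Kimble, Phys.
Rev. A \textbf{62}, 022309 (2000).
\bibitem{Takei06} N. Takei, N. Lee, D. Moriyama, J. S. Neergaard-Nielsen, and
A. Furusawa, arXiv:quant-ph/0607091.
\bibitem{Kawasaki25} A. Kawasaki \emph{et al.}, arXiv:2403.07357.
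\bibitem{Suzuki26} T. Suzuki \emph{et al.}, arXiv:2604.14959.
\bibitem{Zippilli15} S. Zippilli, G. Di Giuseppe, and D. Vitali,
arXiv:1411.5609.
\bibitem{Yoon26} Y.-D. Yoon, C. Roh, G. Gwak, and Y.-S. Ra, arXiv:2605.14858.
\bibitem{Deng16} Z. J. Deng, S. J. M. Habraken, and F. Marquardt,
arXiv:1406.7815.
\bibitem{Shi15} Z. Shi and H. I. Nurdin, arXiv:1506.03152.
\bibitem{Brif17} C. Brif, M. Sarovar, D. B. S. Soh, D. R. Farley, and
S. E. Bisson, arXiv:1701.04242.
\bibitem{Wang26} C.-H. Wang and T. Zhong, arXiv:2607.28493.
\bibitem{Naaman22} O. Naaman and J. Aumentado, PRX Quantum \textbf{3}, 020201
(2022).
\bibitem{Fano50} H. W. Bode, \emph{Network Analysis and Feedback Amplifier
Design} (Van Nostrand, New York, 1945); R. M. Fano, J. Franklin Inst.
\textbf{249}, 57 and 139 (1950). The synthesis goes back to S. Darlington,
J. Math. and Phys. \textbf{18}, 257 (1939).
\bibitem{Kraus03} B. Kraus, K. Hammerer, G. Giedke, and J. I. Cirac, Phys. Rev.
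A \textbf{67}, 042314 (2003).
\bibitem{Simon05} B. Simon, \emph{Orthogonal Polynomials on the Unit Circle}
(American Mathematical Society, Providence, 2005).
\bibitem{Kaiser80} J. F. Kaiser and R. W. Schafer, IEEE Trans. Acoust. Speech
Signal Process. \textbf{28}, 105 (1980).
\bibitem{Cybenko80} G. Cybenko, SIAM J. Sci. Stat. Comput. \textbf{1}, 303
(1980).
\bibitem{Fuchs64} W. H. J. Fuchs, J. Math. Anal. Appl. \textbf{9}, 317 (1964).
\bibitem{Berry13} D. W. Berry, M. J. W. Hall, and H. M. Wiseman, Phys. Rev.
Lett. \textbf{111}, 113601 (2013).
\bibitem{Nagy41} B. Sz.-Nagy, Acta Sci. Math. (Szeged) \textbf{10}, 64 (1941).
\bibitem{Carlen93} E. A. Carlen and M. Loss, Int. Math. Res. Not.
\textbf{1993}, 213 (1993).
\end{thebibliography}

\end{document}
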